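\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\f}{\varphi}
\newcommand{\rk}{\operatorname{rk}}
\title{Linear bounds for Lie type algebras\\ with an almost regular automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a Lie type algebra (for instance, a Lie, Leibniz or associative algebra) with an automorphism of order $n$ whose fixed-point subalgebra has finite dimension $m$. We prove that $L$ has an ideal of codimension bounded in terms of $m$ and $n$ and of derived length at most $16k(n)$, where $k(n)<2^{n-1}$ is the best bound in Kreknin's theorem on fixed-point-free automorphisms. This is optimal up to the factor $16$. In characteristic zero we also find an ideal of derived length bounded in terms of $n$ whose codimension is linear in $m$, which is the optimal order of growth. Finally, we prove a conjecture of Makarenko on color Lie superalgebras.
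\end{abstract}

\section{Introduction}

Kreknin \cite{kr} proved that a Lie algebra with a fixed-point-free automorphism of order $n$ is soluble of $n$-bounded derived length. (We write ``$(a,b,\dots)$-bounded'' for ``bounded above by a function of $a,b,\dots$ alone''.) Makarenko and Khukhro \cite{mk} showed that if the fixed-point subalgebra $C_L(\f)$ has finite dimension $m$, then $L$ has a soluble ideal of $(m,n)$-bounded codimension and $n$-bounded derived length. Makarenko carried this over to gradings with few components \cite{ma07} and, in \cite{ma}, to \textit{Lie type algebras}. These are the algebras over a field $\F$ in which any three elements satisfy
\begin{equation}\label{lt}
[[a,b],c]=\alpha[a,[b,c]]+\beta[[a,c],b]
\end{equation}
for some $\alpha\ne0$ and $\beta$ in $\F$, which may depend on $a,b,c$. If they can be chosen independently of $a,b,c$, we say that the algebra has \textit{constant coefficients}.

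The proofs in \cite{mk,ma} use generalized centralizers and give large bounds. The derived length comes from iterating a criterion \cite[Proposition 4.1]{ma} whose bound is already at least $2^{n(n-1)/2}$. The bound for the codimension is a polynomial in $m$ whose degree grows rapidly with $n$.

Let $k(n)$ be the greatest derived length of a Lie type algebra with constant coefficients that has a fixed-point-free automorphism $\f$ with $\f^n=1$. Kreknin's argument gives $k(n)\le 2^{n-1}-1$. Our main results are as follows.

\begin{theorem}\label{t1}
Let $L$ be a Lie type algebra over an arbitrary field, and let $\f$ be an automorphism of $L$ with $\f^n=1$ and $\dim C_L(\f)=m<\infty$. Then $L$ has a soluble ideal of $(m,n)$-bounded codimension and of derived length at most
$$16k(n)<2^{n+3}.$$
If $L$ is a Lie algebra, then $k(n)$ may be replaced by the corresponding function for Lie algebras.
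\end{theorem}

\begin{theorem}\label{t2}
If in addition the field has characteristic zero, then $L$ has a soluble ideal of codimension at most $c(n)(m+1)$ and of derived length at most $Ck(n)(k(n)+n)$. Here $c(n)$ depends only on $n$, and $C$ is an absolute constant.
\end{theorem}

No number smaller than $k(n)$ can serve in Theorem \ref{t1}. Indeed, take the direct sum of infinitely many copies of an algebra attaining $k(n)$; an ideal of finite codimension projects onto almost all summands. Thus the best derived length in the theorems of \cite{mk,ma} has the same order of magnitude as in Kreknin's theorem, and any improvement of Kreknin's bound passes to them. The linear growth in Theorem \ref{t2} is also necessary: for $n\ge2$ the semisimple algebra $\mathfrak{sl}_2(\mathbb C)^m$ has an automorphism of order $n$ with $m$-dimensional fixed-point subalgebra. We have not been able to obtain both optimal bounds for one ideal, or to prove Theorem \ref{t2} in positive characteristic.

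Theorem \ref{t1} has a graded version. An algebra graded by an abelian group $G$ is a \textit{$G$-graded Lie type algebra} if \eqref{lt} holds for homogeneous $a,b,c$. Let $k^*(n)$ be the greatest derived length of a $(\Z/n\Z)$-graded Lie type algebra with $L_0=0$ in which $\alpha,\beta$ depend only on the degrees of $a,b,c$. Again $k^*(n)\le2^{n-1}-1$.

\begin{theorem}\label{t3}
A $(\Z/n\Z)$-graded Lie type algebra with $\dim L_0=m<\infty$ has a homogeneous ideal of $(m,n)$-bounded codimension and of derived length at most $16k^*(n)$.
\end{theorem}

Our starting point is that, by Kreknin's theorem, the solubility word has small \textit{partition rank} on $L$. Proposition \ref{crit} shows that this property alone gives a soluble ideal, with a loss of a factor of at most $16$ in the derived length. Approximate identities of a similar kind were studied for algebras by Larsen and Shalev \cite{ls}, and for the group word $[x,y,z]$ by Eberhard and Shumyatsky \cite{es}, who also compare low-rank expressions by means of the Jacobi identity. Since \eqref{lt} is not an identity, it is not clear that it survives an extension of the ground field, as is tacitly assumed in \cite[\S\,10]{ma}. Our proof does not need this.

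In \S\,2 we state the result on color Lie superalgebras. Preliminary lemmas on algebras and on multilinear forms occupy \S\,3 and \S\,4. The solubility criterion is proved in \S\,5. In \S\,6 and \S\,7 we obtain the linear bound for the codimension in Lie algebras. The theorems are deduced in \S\,8.

\section{A consequence for color Lie superalgebras}

Let $Q$ be an abelian group and $\epsilon\colon Q\times Q\to\F^*$ a bicharacter with $\epsilon(p,q)\epsilon(q,p)=1$. A \textit{color Lie superalgebra} is a $Q$-graded algebra such that
$$[x,y]=-\epsilon(p,q)[y,x],\qquad [[x,y],z]=[x,[y,z]]+\epsilon(q,t)[[x,z],y]$$
for $x\in L_p$, $y\in L_q$, $z\in L_t$. Its automorphisms are required to preserve the grading. For finite $Q$, Bergen and Grzeszczuk \cite{bg} proved that a fixed-point-free automorphism of finite order forces solubility. The following extension was conjectured in \cite[\S\,2]{ma}.

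\begin{theorem}\label{t4}
Let $L$ be a color Lie superalgebra graded by a finite abelian group $Q$, and let $\f$ be an automorphism with $\f^n=1$ and $\dim C_L(\f)=m<\infty$. Then $L$ has a homogeneous ideal of derived length less than $2^{n+3}$ and of $(m,n)$-bounded codimension. Neither bound depends on $Q$.
\end{theorem}

\section{Preliminaries}

Put $\delta_0(x)=x$, and let $\delta_{j+1}$ be the product of two copies of $\delta_j$ in disjoint variables. An algebra has derived length at most $j$ exactly when $\delta_j$ vanishes on it.

Let $L$ be a graded Lie type algebra. By \eqref{lt}, every product of homogeneous elements is a linear combination of left-normed products of the same elements. For homogeneous subspaces put $A\circ B=[A,B]+[B,A]$. Solving \eqref{lt} for $[[a,b],c]$ and for $[a,[b,c]]$ gives
\begin{equation}\label{three}
(A\circ B)\circ C\subseteq (A\circ C)\circ B+A\circ(B\circ C).
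\end{equation}

A \textit{tree} is a finite rooted tree in which every vertex other than a leaf has two unordered children. A tree $\tau$ with $s$ numbered leaves defines a $\circ$-product $\tau(A_1,\dots,A_s)$. We denote by $\Delta_j$ the complete tree of height $j$, which has $2^j$ leaves.

\begin{lemma}\label{leib}
Let $A_1,\dots,A_s,Z$ be homogeneous subspaces. Each of the $s+1$ subspaces
$$\tau(A_1,\dots,A_s)\circ Z,\qquad \tau(A_1,\dots,A_i\circ Z,\dots,A_s)\quad(1\le i\le s)$$
is contained in the sum of the others.
\end{lemma}

\begin{proof}
This is trivial for $s=1$. Otherwise let $A',A''$ be the values of the two branches of $\tau$. By \eqref{three}, each of $(A'\circ A'')\circ Z$, $(A'\circ Z)\circ A''$ and $A'\circ(A''\circ Z)$ lies in the sum of the other two. Now apply induction to the branches.
\end{proof}

The next lemma is Kreknin's theorem in our setting (see \cite{kr,bg}). We recall the proof to justify the bound.

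\begin{lemma}\label{krek}
Let $L$ be a $(\Z/n\Z\times G)$-graded Lie type algebra, with components $L_0,\dots,L_{n-1}$ relative to the first factor. If $L_0=0$, then $L$ has derived length at most $2^{n-1}-1$.
\end{lemma}

\begin{proof}
Let $H_s$ be the subalgebra generated by $L_s,\dots,L_{n-1}$, so that $H_1=L$ and $H_n=0$. The space $[H_s,H_s]\cap L_s$ is spanned by products $[u,v]$ with $v\in L_j$, $s\le j<n$, and $u\in L_{n+s-j}$. If $j=s$ then $u=0$, and otherwise both indices exceed $s$. Hence $[H_s,H_s]\cap L_s\subseteq H_{s+1}$. If $L^{(a)}\subseteq H_s$ holds for all such algebras, we apply it also to $L^{(a+1)}$ and get $L^{(2a+1)}\subseteq H_{s+1}$. The lemma follows by induction on $s$.
\end{proof}

We pass from subspaces to ideals by an exchange argument modelled on the one used in \cite{km} for characteristic subgroups.

\begin{lemma}\label{ideal}
If $\delta_d$ vanishes on a homogeneous subspace $W$ of codimension $r$ in a graded Lie type algebra, then it vanishes on a homogeneous ideal of $(d,r)$-bounded codimension.
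\end{lemma}

\begin{proof}
We maintain homogeneous subspaces with $\Delta_d(W_1,\dots,W_{2^d})=0$, starting from $W_i=W$. If $W_1$ is not an ideal, choose a homogeneous $z$ with $W_1\circ\F z\not\subseteq W_1$. Replace $W_1$ by $W_1+W_1\circ\F z$, and every other $W_i$ by $\{x\in W_i\mid [x,z],[z,x]\in W_i\}$. The product remains zero by Lemma \ref{leib}. The codimension of $W_1$ falls, the other codimensions are at most tripled, and those $W_i$ that are ideals do not change. After at most $r$ steps $W_1$ is an ideal. Treat $W_2,W_3,\dots$ in the same way and take the intersection.
\end{proof}

\section{Multilinear forms}

Fix variables $x_i\in V_i$, $1\le i\le D$, where the spaces $V_i$ may be infinite-dimensional. A \textit{form} is a scalar function that is multilinear in a nonempty set of these variables, called its \textit{support}, and does not depend on the others. Its \textit{partition rank} \cite{na}, or simply \textit{rank}, is the least number of summands in an expression $\sum f_lg_l$, where $f_l,g_l$ are forms whose supports partition the given support. A nonzero form in one variable has infinite rank. The rank of a multilinear map $w$ with values in $L$ is the rank of the form $\eta(w)$, where $\eta\in L^*$ is an additional variable.

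Over a finite field $\F_q$ with a nontrivial additive character $\chi$, and for finite-dimensional $V_i$, we use two known facts about a form $T$ in all $D$ variables.
\begin{itemize}
\item If $P$ is a sum of forms with smaller supports, then $|\mathbb E\chi(T+P)|\le\mathbb E\chi(T)$ (Lovett \cite{lo}).
\item If $\mathbb E\chi(T)\ge q^{-t}$, then the rank of $T$ is $(t,D)$-bounded, independently of $q$ (Mili\'cevi\'c \cite{mi}).
\end{itemize}
Over infinite fields we use a Taylor expansion, following the idea of Cohen and Moshkovitz \cite{cm}.

\begin{lemma}\label{null}
Consider at most $t$ forms, of which $\psi_1,\psi_2,\dots$ involve all $D$ variables and $\phi_1,\phi_2,\dots$ do not. If $\psi_1$ vanishes at all common zeros of the other forms, then some nontrivial linear combination of the $\psi_j$ has $(t,D)$-bounded rank.
\end{lemma}

\begin{proof}
For $D=1$ the $\psi_j$ are linearly dependent, so let $D\ge2$.

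Let $\F=\F_q$. By compactness we may assume the $V_i$ finite-dimensional. Choose $x_1,x_2,\dots$ in turn, regarding each $\phi_j$ as a linear condition on its last variable. This shows that the common zero set $Z$ of the $\phi_j$ has density at least $q^{-t}$. The vector $\psi=(\psi_j)$ never equals $(1,0,\dots,0)$ on $Z$. By Fourier inversion, $|\mathbb E\,1_Z\chi(c\cdot\psi)|\ge q^{-2t}$ for some $c\ne0$. Since $1_Z$ is the average of the functions $\chi(b\cdot\phi)$, the two facts above bound the rank of $c\cdot\psi$.

Let $\F$ be infinite. Let $\Phi_i$ be the set of our forms, other than $\psi_1$, whose last variable is $x_i$. For $x=(x_1,\dots,x_{D-1})$ they define a linear map $A_i(x)\colon V_i\to\F^{\Phi_i}$ that depends only on $x_1,\dots,x_{i-1}$. Call $x$ admissible if $A_i(x)x_i=0$ for all $i<D$. Choose an admissible $a$ for which $(\rk A_1(a),\dots,\rk A_D(a))$ is lexicographically greatest. Choose a nonzero minor of $A_i(a)$ of maximal size, given by a set $\Phi_i'\subseteq\Phi_i$ and a subspace $N_i\subseteq V_i$.

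For $v=(v_1,\dots,v_{D-1})$ define successively $x_i(v)=a_i+v_i+n_i(v)$, where $n_i(v)\in N_i$ is determined by the vanishing of the forms in $\Phi'_i$. The coordinates of $n_i$ are rational functions that are regular at $0$, and $n_i(0)=0$. Suppose that the chosen minors are nonzero at $x(v)$. An initial segment satisfying the admissibility conditions can be completed by zeros. So the choice of $a$ shows, successively in $i$, that $\rk A_i(x(v))=\rk A_i(a)$ and that $x(v)$ is admissible. The hypothesis now gives
$$\psi_1(x(v),y)=\sum_{f\in\Phi_D'}c_f(v)f(x(v),y)\qquad(y\in V_D),$$
where the $c_f$ are rational and regular at $0$. As $\F$ is infinite, this is an identity of power series in $v$.

Expand each form by multilinearity, using bases of the $N_i$. Apart from $\psi_1(v,y)$ and the terms $c_{\psi_j}(v)\psi_j(v,y)$, we get boundedly many terms $h(v)f'(v,y)$, where $h$ is a power series and $f'$ is a form that involves $y$ but misses some $v_i$. The part of such a term that is linear in every $v_i$ has rank at most $1$. Hence $\psi_1-\sum_j c_{\psi_j}(0)\psi_j$ has bounded rank.
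\end{proof}

The usual regularization procedure (compare \cite{gt}) turns this into the following statement.

\begin{lemma}\label{reg}
For any $t$ forms in $D$ variables there is a family $\Psi$ of $(t,D)$-boundedly many forms such that

{\rm(a)} each given form is a linear combination of products of members of $\Psi$ whose supports partition its support;

{\rm(b)} the map $V_1\times\dots\times V_D\to\F^\Psi$ is surjective.
\end{lemma}

\begin{proof}
Start with the given forms. Suppose that a nontrivial linear combination of members with a common support has rank within the bound of Lemma \ref{null} for $2^D|\Psi|$ forms. Remove one of the members involved and add the factors of a shortest decomposition. This preserves (a). The vector that counts the members by size of support, largest first, decreases lexicographically, and each such vector has only finitely many possible successors. By K\"onig's lemma the process stops after a $(t,D)$-bounded number of steps.

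To prove (b), we correct the values of the members one at a time, in order of increasing size of support. Let $x$ be the current point, and let $\psi$ be the next member, with support $I$. We add to $x$ a point $y$ whose coordinates outside $I$ are zero. In the expansions of all $\psi'(x+y)$, $\psi'\in\Psi$, we require the vanishing of every term that involves a nonempty proper subset of the $y_i$, $i\in I$. We also require $\psi'(y)=0$ for the other members with support $I$. By Lemma \ref{null} these conditions are compatible with $\psi(y)\ne0$, and so, after scaling, with any value of $\psi(y)$. The only members whose values change are $\psi$ and those whose support strictly contains $I$.
\end{proof}

For constants $\alpha\ne0$ and $\beta$, the \textit{defect} is the trilinear map
$$[[a,b],c]-\alpha[a,[b,c]]-\beta[[a,c],b].$$

\begin{lemma}\label{const}
There is an absolute constant $r_0$ with the following properties.

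{\rm(a)} For any three components of a graded Lie type algebra there are $\alpha\ne0$ and $\beta$ for which the defect has rank at most $r_0$ on these components.

{\rm(b)} Either a Lie type algebra has constant coefficients, or $[[a,b],c]$ has rank at most $r_0$ on it.
\end{lemma}

\begin{proof}
Apply Lemma \ref{reg} to $T_1=\eta[[a,b],c]$, $T_2=\eta[a,[b,c]]$ and $T_3=\eta[[a,c],b]$. Write $T_i=\ell_i+P_i$, where $\ell_i$ is a linear combination of the members of $\Psi$ with full support and $P_i$ is a polynomial in the other, \textit{lower}, members. By \eqref{lt}, wherever $T_3=0$ the equalities $T_1=0$ and $T_2=0$ are equivalent. Setting the lower members equal to zero, we see that the spans $\langle\ell_1,\ell_3\rangle$ and $\langle\ell_2,\ell_3\rangle$ coincide. So $\ell_1=\alpha\ell_2+\beta\ell_3$ with $\alpha\ne0$. Then $E=T_1-\alpha T_2-\beta T_3$ is a polynomial in the lower members, which proves (a).

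If $\ell_2=\ell_3=0$, then $T_1$ has bounded rank. Otherwise we claim that $T_1\in\langle T_2,T_3\rangle$. If $\ell_2,\ell_3$ are independent, we can make $T_2=T_3=0$ for any values of the lower members, so $E=0$. If they span a line, let $E'$ be a nontrivial combination of $T_2,T_3$ in which $\ell_2,\ell_3$ cancel. The same argument shows that $E$ vanishes wherever $E'$ does. This implies $E\in\F E'$. Indeed, induct on the number of variables, using the fact that linear maps with $Av\in\F Bv$ for all $v$ satisfy $A\in\F B$.

This proves the claim, and by symmetry $T_2\in\langle T_1,T_3\rangle$. Hence $T_1=\alpha'T_2+\beta'T_3$ with $\alpha'\ne0$.
\end{proof}

\section{A solubility criterion}

\begin{proposition}\label{crit}
Let $G$ be a finite abelian group and $L$ a $G$-graded Lie type algebra. If $k\ge1$ and $\delta_k$ has rank at most $r$ on $L$, then $L$ has a homogeneous ideal of $(k,r,|G|)$-bounded codimension and of derived length at most $16k$.
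\end{proposition}

We first treat a combinatorial situation. Fix homogeneous elements $x_1,\dots,x_D$, called \textit{letters} and distinguished by their indices. Fix also some pairwise disjoint sets of letters, called \textit{blocks}, each with at least two elements. A set of letters is \textit{closed} if it is a nonempty union of blocks.

A \textit{word} is a tree whose leaves carry distinct letters. These letters form its \textit{support}. Its value is the corresponding $\circ$-product of the subspaces $\F x_i$, and we call a word zero if its value is zero. A word is closed if its support is closed. A family of words with disjoint supports is \textit{independent} if no union of some of these supports is closed.

The \textit{Strahler number} $\sigma$ of a single leaf is $0$. If the two branches of a tree have Strahler numbers $i$ and $j$, then the tree has Strahler number $\max(i,j)$ for $i\ne j$, and $i+1$ for $i=j$.

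We say that a word can be \textit{rewritten} as words of some kind if its value lies in the sum of their values. In that case, wherever it occurs in a nonzero word, it can be replaced by one of them so that the whole word remains nonzero.

\begin{lemma}\label{rew}
Let $u_1,\dots,u_s$ be words with disjoint supports.

{\rm(a)} If $\sigma(\tau)\ge j+e$, then $\tau(u_1,\dots,u_s)$ can be rewritten as words $\Delta_e(v_1,\dots,v_{2^e})$. Here the $u_i$ are distributed among the $v_l$, and each $v_l$ is the product of its $u_i$ along a tree of Strahler number at least $j$.

{\rm(b)} For $s\ge2$, the word $\tau(u_1,\dots,u_s)$ can be rewritten as words $v\circ v'$, where $v,v'$ are products of complementary sets of the $u_i$, with $u_1$ in $v$ and $u_2$ in $v'$.

{\rm(c)} A word $u$ with $\sigma(u)\ge j+1$ can be rewritten as words $u'\circ x$ with the same support, where $x$ is a letter and $\sigma(u')\ge j$.
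\end{lemma}

\begin{proof}
(a) Induct on $s$, assuming $e\ge1$. If both branches have $\sigma\ge j+e-1$, rewrite both with $e-1$ in place of $e$. Otherwise one branch has $\sigma\ge j+e$. Rewrite it, and move the other branch into one of the $v_l$ by Lemma \ref{leib}.

(b) If $u_1,u_2$ lie in the same branch, rewrite this branch by induction, and move the other branch into $v$ or $v'$.

(c) Write $u=v\circ v'$ with $\sigma(v)\ge j$. If $v'=v_1\circ v_2$, rewrite $u$ as $(v\circ v_1)\circ v_2$ and $(v\circ v_2)\circ v_1$. Now induct on the length of $v'$.
\end{proof}

The main step enlarges an independent family by a factor close to $2$, at a constant cost in the Strahler numbers.

\begin{lemma}\label{split}
Suppose that $\tau(u_1,\dots,u_s)\ne0$, where the $u_i$ are independent and $\sigma(u_i)\ge j+5$. Then there is a nonzero word $\tau'(u'_1,\dots,u'_{s'})$ in which the $u'_i$ are independent, $\sigma(u'_i)\ge j$, $s'\ge15s/8$, and the height of $\tau'$ exceeds that of $\tau$ by at most $1$.
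\end{lemma}

\begin{proof}
All the replacements below are chosen so that the whole word remains nonzero. By Lemma \ref{rew}(a) we may assume that each $u_i$ is a product along $\Delta_4$ of $16$ words with $\sigma\ge j+1$. We call these words \textit{atoms}.

\textit{Step 1: removing closed atoms.} Replace a closed atom by $a\circ x$ as in Lemma \ref{rew}(c), so that $\sigma(a)\ge j$. The other letters of the block of $x$ lie in $a$. Apply Lemma \ref{leib} to the product of all the atoms. It allows us to replace $a\circ x$ by $a$, and either to discard $x$ or to replace one other atom $b$ by $b\circ x$. The atoms $a$ and $b\circ x$ are not closed, since each contains only a part of the block of $x$.

The $u_i$ remain independent. Indeed, a closed union of the new supports contains $x$ if and only if it contains the support of $a$, so it is also a union of old supports. Repeating this operation, we make all atoms non-closed, with $\sigma\ge j$.

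\textit{Step 2: linear algebra.} Let $\Lambda$ be the quotient of the space $\Q^D$ of functions on the letters by the span of the indicators of the blocks. Let $\bar u\in\Lambda$ be the image of the indicator of the support of $u$. Words with disjoint supports are independent exactly when their images are linearly independent: in a linear relation, the words with a given nonzero coefficient have a closed union.

Furthermore, the images of $p$ non-closed words with disjoint supports span a space of dimension at least $p/2$. For the minimal subfamilies with closed union are pairwise disjoint and have at least two members, and deleting one member from each leaves an independent family.

\textit{Step 3: splitting.} We go through $u_1,\dots,u_s$ and try to split each into two factors, keeping the current family $\mathcal U$ of arguments independent. On reaching $u_i$, let $V\subseteq\Lambda$ be the span of the images of $\mathcal U$. Let $\mathcal B$ consist of the sets $E$ of atoms of $u_i$ with $\sum_{a\in E}\bar a\in V$.

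We claim that $\mathcal B$ is a Boolean algebra. Consider the functions on the letters that lie in the span of the indicators of the blocks, vanish outside the supports of $\mathcal U$, and are constant on each member of $\mathcal U$ other than $u_i$. They are closed under pointwise multiplication. Their restrictions to $u_i$, together with the constants, therefore span a unital algebra. A set $E$ belongs to $\mathcal B$ exactly when the indicator of its letters lies in this algebra. This proves the claim.

So there are two cases. If $\bar a\in V$ for every atom $a$ of $u_i$, we call $u_i$ \textit{bad} and leave it unchanged. Otherwise there are two atoms that no member of $\mathcal B$ separates. By Lemma \ref{rew}(b) we replace $u_i$ by a product $v\circ v'$ of the same atoms that separates these two. Then $\bar v\notin V$, so $\mathcal U$ remains independent when $u_i$ is replaced in it by $v$ and $v'$. The space $V$ only grows.

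Suppose that $b$ words were bad. The final family has $s'=2s-b$ members, each of which contains an atom. Its span contains the images of the $2(s-b)$ new factors and of the $16b$ atoms of the bad words. These words are non-closed and have disjoint supports. By Step 2,
$$2s-b\ge(s-b)+8b.$$
Hence $b\le s/8$, as required.
\end{proof}

\begin{lemma}\label{comb}
Suppose that $\Delta_k(u_1,\dots,u_{2^k})=0$ for every independent family of $2^k$ words. Then every word $u$ with $\sigma(u)\ge16k$ is zero.
\end{lemma}

\begin{proof}
Let $h$ be the least integer with $(5/4)^h>2^{k-1}$. Then $h\le3.2(k-1)+1$, so $5h+1\le16k$. By Lemma \ref{rew}(c), a closed word with $\sigma\ge5h+1$ can be rewritten as words $u'\circ x$ with $u'$ non-closed and $\sigma(u')\ge5h$. So it suffices to consider a non-closed word $u$ with $\sigma(u)\ge5h$.

If $u\ne0$, apply Lemma \ref{split} $h$ times, starting with $s=1$. We obtain a tree $\tau$ of height at most $h$, with at least $(15/8)^h$ leaves, that is nonzero on an independent family. By Lemma \ref{rew}(a) and the hypothesis, $\sigma(\tau)\le k-1$.

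On the other hand, a tree of height at most $h$ and Strahler number $\sigma$ has at most $2^\sigma(3/2)^h$ leaves. This estimate of Sauer--Shelah type follows by induction on $h$, because one branch has Strahler number at most $\sigma$ and the other at most $\sigma-1$. Thus $(5/4)^h\le2^{k-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Write $\eta(\delta_k)=\sum_{l\le r}f_lg_l$, where the $f_l$ do not involve $\eta$. Put $d=16k$ and $D=2^d$. Fix degrees in $G$ for variables $x_1,\dots,x_D$, and let each variable range over its component. Apply Lemma \ref{reg} to the form $T=\eta(\delta_d(x_1,\dots,x_D))$ together with all the forms obtained by substituting into the $f_l$ multilinear monomials in disjoint sets of the $x_i$.

Let $W_i$ be the common kernel of the members of $\Psi$ with support $\{x_i\}$. We claim that $\delta_d(W_1,\dots,W_D)=0$. If not, the expression for $T$ contains, with a nonzero coefficient, a product $\psi_1\cdots\psi_p$ in which no factor has a support of the form $\{x_i\}$. Choose a point at which $\psi_1=\dots=\psi_p=1$ and all other members of $\Psi$ vanish. At this point $T\ne0$.

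Take the coordinates $x_i$ of this point as letters. Take as blocks those supports of $\psi_1,\dots,\psi_p$ that do not contain $\eta$. A form obtained from $f_l$ by substitution vanishes at our point unless its support is closed. Hence $\delta_k$ vanishes on monomials with independent supports, and the hypothesis of Lemma \ref{comb} holds. That lemma gives $T=0$, a contradiction.

In each component, intersect the subspaces $W_i$ obtained for all choices of degrees. We get a homogeneous subspace of bounded codimension on which $\delta_d$ vanishes. It remains to apply Lemma \ref{ideal}.
\end{proof}

\section{Modules of small dimension}

In this section and the next, $\F$ is algebraically closed of characteristic zero, and the given spaces are finite-dimensional. The constants in $O(m)$ may depend on $n$ and on the other integer parameters, but not on $m$. We denote by $B$ a Lie algebra with an automorphism $\f$ such that $\f^n=1$ and $\dim C_B(\f)\le m$. The eigenspaces of $\f$ form a $(\Z/n\Z)$-grading with $\dim B_0\le m$. Modules are right modules unless stated otherwise. Put
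$$N=n^216^n+1.$$

\begin{proposition}\label{small}
If $M$ is a $B$-module of dimension at most $m$, then $B$ has a $\f$-invariant ideal $S$ of codimension $O(m)$ such that every product of $N$ elements of $S$ annihilates $M$.
\end{proposition}

The kernel of the action would only give codimension $m^2$. We begin with a linear substitute for Lemma \ref{ideal}. It is an instance of Kempf's theory of optimal filtrations \cite{ke}.

\begin{lemma}\label{kempf}
Let $w$ be a linear map on $V^{\otimes D}$ that vanishes on $W^{\otimes D}$, where $W$ has codimension $r$ in $V$. Then $w$ vanishes on $U^{\otimes D}$ for a subspace $U$ of codimension at most $D^2r$ with the following property. It is invariant under all semilinear bijections of $V$ that preserve $\ker w$, and under all linear maps of $V$ that preserve $\ker w$ when acting on $V^{\otimes D}$ as derivations.
\end{lemma}

\begin{proof}
Consider bases $(e_i)$ with real weights $a_i$ such that $w(e_{i_1}\otimes\dots\otimes e_{i_D})=0$ whenever $a_{i_1}+\dots+a_{i_D}<1$. Both this condition and the number $\sum a_i^2$ depend only on the filtration $V_s=\langle e_i\mid a_i\le s\rangle$. The weights $0$ on $W$ and $1$ on a complement give $\sum a_i^2=r$.

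The minimum of $\sum a_i^2$ is attained, because only finitely many patterns of zero values of $w$ on bases can occur. The minimizing filtration is unique: two filtrations have a common adapted basis, and averaging distinct weights would decrease the sum of squares. For this filtration put $U=\langle e_i\mid a_i<1/D\rangle$. Then $w$ vanishes on $U^{\otimes D}$, and $U$ has codimension at most $D^2r$.

Uniqueness gives invariance under the semilinear bijections. The linear ones form an algebraic group. In characteristic zero its Lie algebra consists of the linear maps in the last clause of the lemma.
\end{proof}

In particular, if $\delta_d$ vanishes on a subspace of codimension $r$ in a Lie algebra, then it vanishes on a \textit{characteristic} ideal of codimension at most $4^dr$. By this we mean an ideal invariant under all derivations and all semilinear automorphisms.

The next lemma, which is akin to Cartan's lemma on exterior forms, separates the terms of an identity.

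\begin{lemma}\label{sep}
Let $\dim C\le m$. Suppose that
$$\sum_{j=1}^t\langle f_j(x_j,p),\,g_j(x,q)\rangle=0$$
for all $x\in X_1\times\dots\times X_t$ and all values of two independent parameters $p,q$. Here $f_j(x_j,p)\in C$ is linear in $x_j$, and $g_j(x,q)\in C^*$ does not depend on $x_j$. Then every summand vanishes identically after the $X_i$ are replaced by suitable subspaces of codimension at most $tm$.
\end{lemma}

\begin{proof}
Let $G_j\subseteq C^*$ be the span of the values of $g_j$. Suppose that some summand is nonzero for some $p$, and fix this $p$. Let $\rho_j$ be the rank of the linear map $x_j\mapsto f_j(x_j,p)|_{G_j}$. We may assume that $\rho_1>0$ is the largest of these numbers. For every $j>1$ replace $X_j$ by the kernel of this map.

For our $p$, all summands but the first now vanish, and hence so does the first. Since $g_1$ does not depend on $x_1$, the new space $G_1$ annihilates $f_1(X_1,p)$. So $\sum\dim G_j$ has fallen by at least $\rho_1$, while each $\dim X_j$ has fallen by at most $\rho_1$. Initially $\sum\dim G_j\le tm$, and we repeat the step as long as possible.
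\end{proof}

\begin{corollary}\label{mono}
Let spaces $X_1,\dots,X_t$ act linearly on a space $M$ of dimension at most $m$. Suppose that $\sum_\pi\lambda_\pi x_{\pi(1)}\cdots x_{\pi(t)}=0$ on $M$ for all $x_i\in X_i$, where $\pi$ runs over the permutations and $\lambda_{\rm id}\ne0$. Then $MW_1\cdots W_t=0$ for some subspaces $W_i\subseteq X_i$ of codimension at most $t^2m$.
\end{corollary}

\begin{proof}
Suppose that the sum of the terms beginning with $x_1\cdots x_{i-1}$ vanishes. Apply it to $a\in M$, pair the result with $q\in M^*$, and group the terms by their $i$th factor $x_j$, $j\ge i$. Use Lemma \ref{sep} with $p=(a,x_1,\dots,x_{i-1})$ and $f_j=ax_1\cdots x_{i-1}x_j$. On smaller subspaces, the sum of the terms beginning with $x_1\cdots x_i$ then vanishes. Do this for $i=1,\dots,t$.
\end{proof}

\begin{lemma}\label{alt}
Let $M$ be a $B$-module of dimension at most $m$, let $0\ne g\in\Z/n\Z$, and put $Y=B_{-g}$. Then $M(XY)^{16^n}=0$ for some subspace $X\subseteq B_g$ of codimension $O(m)$.
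\end{lemma}

\begin{proof}
\textit{Step 1.} Let $x_0,\dots,x_n\in B_g$. Expanding $[x_n,[x_0,\dots,x_{n-1}]]$ into left-normed products that begin with $x_n$, we get an identity
$$[[x_0,\dots,x_{n-1}],x_n]+\sum_{j<n}[c_j,x_j]=0,$$
where $c_j\in B_0$ does not involve $x_j$. Apply a functional $p\in B^*$ and use Lemma \ref{sep} with $C=B_0^*$. The left-normed product $[x_0,\dots,x_n]$ then vanishes on a subspace of codimension $O(m)$. By Corollary \ref{mono} and Lemma \ref{kempf}, there is a $B_0$-invariant subspace $X\subseteq B_g$ of codimension $O(m)$ with $MX^{n+1}=0$.

\textit{Step 2.} For any $B_0$-invariant $X\subseteq B_g$, let $\mathfrak g(X)$ be the $\Z$-graded subalgebra of $B\otimes\F[z,z^{-1}]$ generated by $Xz$, $B_0$ and $Yz^{-1}$. We omit $z$ from the notation. Since $[X,Y]\subseteq B_0$, the submodule generated by a component $U_h$ of a graded $\mathfrak g(X)$-module is
\begin{equation}\label{gen}
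\sum_{i\ge0}U_hX^i+\sum_{i\ge1}U_hY^i.
\end{equation}
We prove the following by induction on $l$.

\textit{Let $U$ be a graded $\mathfrak g(X)$-module concentrated in $l+1$ consecutive degrees. Then there is a $B_0$-invariant $X'\subseteq X$ of codimension $O(m)$ such that $U$ has a series of $\mathfrak g(X')$-submodules with at most $4^l$ factors, each annihilated by $X'$.}

The case $l=0$ is trivial. Let $l\ge1$, and let the degrees be $0,\dots,l$. Then $x_0\cdots x_l=0$ on $U$ for $x_i\in X$. Taking the commutator with $y\in Y$ gives
$$\sum_j x_0\cdots x_{j-1}[x_j,y]x_{j+1}\cdots x_l=0.$$
Apply Lemma \ref{sep} with $C=B_0$, $p=y$, $f_j=[x_j,y]$ and $q\in U\times U^*$, and then Lemma \ref{kempf}. After replacing $X$ by a $B_0$-invariant subspace of codimension $O(m)$, we have $UX^l[X,Y]=0$.

Let $U'$ be the submodule generated by $U_0$, and $U''$ the submodule generated by $U'_l$. By \eqref{gen}, $U''_l=U'_l=U_0X^l$, and so
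$$U''_{l-1}X=U'_lYX\subseteq U'_l[X,Y]=0.$$
Hence $U'''=\bigoplus_{i<l}U''_i$ is a submodule. Each of $U/U'$, $U'/U''$, $U''/U'''$ and $U'''$ is concentrated in at most $l$ consecutive degrees. Apply the induction hypothesis to these four modules and intersect the resulting subspaces. This proves the assertion.

\textit{Step 3.} Take $X$ from Step 1. Let $P$ be the $\mathfrak g(X)$-submodule of $M\otimes\F[z,z^{-1}]$ generated by $M$. By \eqref{gen}, its degrees are at most $n$. Again by \eqref{gen}, the submodule $P'$ generated by $P_{-n-1}$ contains all $P_i$ with $i<-n$ and has only negative degrees. So $U=P/P'$ is concentrated in degrees $-n,\dots,n$, and $U_0=M$. Step 2 with $l=2n$ gives $M(X'Y)^{16^n}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Fix degrees $g_1,\dots,g_N$ and consider variables $z_i\in B_{g_i}$. We look for subspaces of codimension $O(m)$ on which $z_1\cdots z_N$ annihilates $M$. If some $g_i=0$, take the zero subspace of $B_0$.

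Otherwise put $t=16^n$. There are positions $i_0<\dots<i_t$ at which the pair $(g_1+\dots+g_{i-1},\,g_i)$ takes the same value. Let $g$ be the common degree $g_{i_j}$. The variables strictly between positions $i_{j-1}$ and $i_j$ have total degree $-g\ne0$. Let $y_j\in B_{-g}$ be their left-normed Lie product. By Lemma \ref{alt},
$$z_1\cdots z_{i_0}\,y_1\,z_{i_1}\,y_2\cdots y_t\,z_{i_t}\cdots z_N=0$$
on $M$ whenever all the $z_{i_j}$ lie in $X$. The monomial $z_1\cdots z_N$ has coefficient $1$ in this identity, so Corollary \ref{mono} gives the required subspaces.

Intersecting over all choices of degrees, we get a subspace $W\subseteq B$ of codimension $O(m)$ with $MW^N=0$. Lemma \ref{kempf} replaces it by an ideal. Let $S$ be the intersection of the images of this ideal under the powers of $\f$.
\end{proof}

\section{Construction of an ideal of linear codimension}

We keep the notation of \S\,6 and write $\gamma_i$ for the terms of the lower central series. The next lemma removes one bracket from a form of small rank. Its last step again uses the Taylor expansion argument of \cite{cm}.

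\begin{lemma}\label{step}
Let $T$ be a multilinear form on $B\times V_1\times\dots\times V_s$, where $s\ge1$, and put $t=(s+1)^4N$. If the form $T([x,y],v_1,\dots,v_s)$ has rank at most $m$, then $B$ has a $\f$-invariant subalgebra $S$ of codimension $O(m)$ such that $T$ has rank at most $2^sm$ on $\gamma_{t+1}(S)\times V_1\times\dots\times V_s$.
\end{lemma}

\begin{proof}
Each term of a shortest decomposition of $T([x,y],v)$ either separates $x$ from $y$ or has a factor that depends only on $v$. Let $\Gamma$ be an irreducible component of the common zero set of these factors in $\prod V_i$. It has codimension at most $m$. For $v\in\Gamma$ the bilinear form $T([x,y],v)$ has rank at most $m$. Choose a smooth point $a$ of $\Gamma$ at which this rank is maximal. The radical $S_0$ of $T([x,y],a)$ is a subalgebra of codimension at most $m$.

Apply Proposition \ref{small} to the algebra $\bigcap_i\f^i(S_0)$ and its module $B/S_0$. We obtain a $\f$-invariant subalgebra $S\subseteq S_0$ of codimension $O(m)$ in $B$ such that products of $N$ elements of $S$ annihilate $B/S_0$.

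Let $(\mathcal O,\mathfrak m)$ be the local ring of $\Gamma$ at $a$. Then $T$ defines an $\mathcal O$-linear functional $\xi$ on $B\otimes\mathcal O$. The matrix of $\xi([x,y])$ has the same rank over the residue field as over the field of fractions. So its radical is a subalgebra that is a direct summand of $B\otimes\mathcal O$ and reduces to $S_0$ modulo $\mathfrak m$. Now pass to $R=\mathcal O/\mathfrak m^{s+1}$. Let $\widetilde S$ be the image of the radical in $B_R=B\otimes R$, and let $H$ be the set of elements of $\widetilde S$ whose residues lie in $S$. Put $E=B_R/\widetilde S$. A product of $N$ elements of $H$ maps $E$ into $\mathfrak mE$, so a product of $(s+1)N$ of them annihilates $E$.

Let $B_R$ act on functionals from the left by $(b\zeta)(u)=\zeta([u,b])$. Then $\widetilde S\xi=0$. Let $\Xi_j$ be the $R$-span of the elements $b_1\cdots b_i\xi$ with $0\le i\le j$, and put $\Xi_{-1}=0$. Modulo $\Xi_{j-1}$, the element $b_1\cdots b_j\xi$ is symmetric in the $b_i$, and it vanishes if one of them lies in $\widetilde S$. Therefore $\Xi_j$ is an $\widetilde S$-module, and $\Xi_j/\Xi_{j-1}$ is a quotient of $E^{\otimes j}$. It follows that every product of $(s+1)^3N$ elements of $H$ annihilates $\Xi_s$.

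Let $x_1,\dots,x_t\in S$. Write $x_i=h_i+e_i$ with $h_i\in H$ and $e_i\in\mathfrak mB_R$, and expand $x_1\cdots x_t\xi$. The terms with more than $s$ factors $e_i$ vanish. In every other term, some $(s+1)^3N$ consecutive factors from $H$ act on an element of $\Xi_s$, so this term vanishes too. Hence $\xi(\gamma_{t+1}(S))=0$ in $R$.

Since $a$ is a smooth point, the ideal of $\Gamma$ is generated near $a$ by at most $m$ polynomials $p_i$. We have shown that for $u\in\gamma_{t+1}(S)$
$$T(u,a+v)\equiv\sum_i p_i(a+v)\,q_i(u,v)$$
modulo terms of degree greater than $s$ in $v$. The polynomials $q_i$ can be chosen linear in $u$. Take the part that is linear in each of $v_1,\dots,v_s$. On the left we get $T(u,v)$. On the right, since $p_i(a)=0$, each $i$ contributes one product of two forms for each nonempty subset of $\{v_1,\dots,v_s\}$.
\end{proof}

\begin{proposition}\label{lin}
If $\delta_j$ has rank at most $m$ on $B$, then $B$ has a characteristic ideal of codimension $O(m)$ and of derived length at most $C_0j(j+n)$, where $C_0$ is an absolute constant.
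\end{proposition}

\begin{proof}
Induct on $j$. For $j=0$ the hypothesis says that $\dim B\le m$. For $j\ge1$ write
$$\delta_j=\delta_{j-1}([x_1,x_2],[x_3,x_4],\dots).$$
Apply Lemma \ref{step} to these $2^{j-1}$ brackets in turn, multiplying $m$ by a constant each time. At every step $s+1\le2^j$. Let $S$ be the intersection of the subalgebras obtained, and put $t=16^jN$ and $A=\gamma_{t+1}(S)$. Then $S$ has codimension $O(m)$, and $\delta_{j-1}$ has rank $O(m)$ on the $\f$-invariant algebra $A$.

The induction hypothesis gives a characteristic ideal $J$ of $A$ of codimension $O(m)$. So $A/J$ is an $S$-module of dimension $O(m)$. By Proposition \ref{small}, $S$ has an ideal $W$ of codimension $O(m)$ with $\gamma_{t+1+N}(W)\subseteq J$. The derived length of $W$ exceeds that of $J$ by at most $\lceil\log_2(t+1+N)\rceil\le C_0(j+n)$. Finally, Lemma \ref{kempf} replaces $W$ by a characteristic ideal of $B$.
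\end{proof}

\section{Proofs of the main results}

All four theorems are trivial for $n=1$, so let $n\ge2$.

\begin{lemma}\label{almost}
Let $L$ be an algebra graded by $\Z/n\Z\times G$, where $G$ is finite. Let its zero component $L_0$ relative to the first factor have dimension at most $m$. Suppose that for each triple of degrees there are constants for which the defect has rank at most $r$. Suppose also that every graded algebra that satisfies \eqref{lt} with these constants and has trivial zero component is soluble of derived length at most $k$. Then $\delta_k$ has rank at most $c(m+r)$ on $L$, where $c$ is $(k,n,|G|)$-bounded. If $L$ is a Lie algebra, the last hypothesis is needed only for Lie algebras.
\end{lemma}

\begin{proof}
Assign degrees to variables $y_1,\dots,y_{2^k}$. In the free nonassociative algebra on these variables, consider the ideal generated by the monomials of degree $0$ in $\Z/n\Z$ and by the defects of triples of monomials. By hypothesis it contains $\delta_k(y)$. Taking the multilinear part, we write $\delta_k(y)$ as a linear combination of $k$-boundedly many multilinear products, each containing a monomial of degree $0$ or a defect as a factor. On $L$, such a product has rank at most $m$ or $r$, respectively. Now sum over all assignments of degrees. For Lie algebras use the free Lie algebra instead.
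\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemmas \ref{const}(a) and \ref{almost}, the word $\delta_{k^*(n)}$ has $(m,n)$-bounded rank on $L$. Apply Proposition \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If the characteristic is $p>0$, write $n=p^an'$ with $p\nmid n'$. On $C_L(\f^{p^a})$ we have $(\f-1)^{p^a}=0$, so this space has dimension at most $p^am$. We replace $\f$ by $\f^{p^a}$. In characteristic zero put $n'=n$.

Let $K=\F(\omega)$, where $\omega$ is a primitive $n'$th root of unity. The eigenspaces of $\f$ grade $L\otimes K$ by $\Z/n'\Z$. (For algebras with constant coefficients, this reduction and Lemma \ref{krek} give the bound $k(n)\le2^{n-1}-1$.)

By Lemma \ref{const}(a) for the trivial grading, some defect has rank at most $r_0$ on $L$, and hence on $L\otimes K$. A $(\Z/n'\Z)$-graded $K$-algebra with trivial zero component has a fixed-point-free automorphism of order dividing $n$. So Lemma \ref{almost} applies with $k=k(n)$, or with its Lie analogue if $L$ is a Lie algebra. Thus $\eta(\delta_k)=\sum_l f_lg_l$ over $K$, with $(m,n)$-boundedly many terms.

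Restrict the variables to $L$ and $L^*$, and write $f_l=\sum_{i<n}\omega^if_{li}$ with $\F$-valued forms $f_{li}$. An $\F$-linear projection $\lambda\colon K\to\F$ gives $\eta(\delta_k)=\sum_{l,i}f_{li}\,\lambda(\omega^ig_l)$. So $\delta_k$ has $(m,n)$-bounded rank on $L$ itself. Apply Proposition \ref{crit} with trivial $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
In characteristic zero, the dimension of the fixed-point subalgebra does not increase on passing to a quotient by a $\f$-invariant ideal.

First let $L$ be a Lie algebra. Factor out the intersection of the images under the powers of $\f$ of the ideal given by Theorem \ref{t1}. We may then assume that $L$ is finite-dimensional. Over the algebraic closure, $\delta_{k(n)}$ has rank $O(m)$ by Lemma \ref{almost} with $r=0$. Proposition \ref{lin} gives a characteristic ideal with the required bounds. Being Galois-invariant, it is defined over $\F$.

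Next let $L$ be associative. The Lie algebra of $3\times3$ matrices over $L$ has a fixed-point subalgebra of dimension $9m$. Let $I$ be the ideal just constructed for it, and $d$ its derived length. Put
$$J=\{a\in L\mid ae_{ij}\in I\text{ for all }i\ne j\}.$$
This subspace has codimension $O(m)$. For distinct $i,l,j$ we have $[ae_{il},be_{lj}]=abe_{ij}$. It follows that $J$ is an ideal and that $J^{2^d}e_{ij}\subseteq I^{(d)}=0$.

In the general case we use Lemma \ref{const}(b). If $[[a,b],c]$ has rank at most $r_0$, then so does $\delta_2$, and Proposition \ref{crit} gives absolute bounds. Otherwise $L$ has constant coefficients, and its right multiplications satisfy
$$\alpha R_{[b,c]}=R_bR_c-\beta R_cR_b.$$
The kernel of $b\mapsto R_b$ is therefore a $\f$-invariant ideal with zero multiplication. It suffices to treat the quotient $\bar L$, which we identify with the space of the operators $R_b$.

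If $\beta=1$, then $\bar L$ is a Lie algebra. If $\beta\ne\pm1$, then $(1-\beta^2)R_bR_c=\alpha(R_{[b,c]}+\beta R_{[c,b]})$. So $\bar L$ is an associative algebra under composition, and $\f$ acts on it by conjugation. The nilpotent ideal $J$ found above is then the required ideal of $\bar L$.

If $\beta=-1$, then $\bar L$ is a special Jordan algebra, and \eqref{lt} gives
$$(1+\alpha)[a,[b,c]]=[[a,b],c]+[[a,c],b]+[[b,c],a].$$
The right side is symmetric in $a,b,c$. So $\bar L$ is associative if $\alpha\ne-1$, and it satisfies $x^3=0$ if $\alpha=-1$. By a theorem of Zel'manov and Skosyrskii \cite{zs}, special Jordan nil algebras of bounded index in characteristic zero are soluble. For index $3$ their derived length is absolutely bounded, as one sees by forming direct sums over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We first use Scheunert's twist \cite{sc}. Define the parity $|q|\in\Z/2\Z$ by $\epsilon(q,q)=(-1)^{|q|}$, taking it to be zero in characteristic $2$. Let $e_i$ generate the factors of a cyclic decomposition of $Q$. Define a bicharacter $\theta$ by $\theta(e_i,e_j)=(-1)^{|e_i||e_j|}\epsilon(e_j,e_i)$ for $i<j$, and $\theta(e_i,e_j)=1$ for $i\ge j$. For $x\in L_p$, $y\in L_q$, $z\in L_t$, the new product $x*y=\theta(p,q)[x,y]$ satisfies
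$$(x*y)*z=x*(y*z)+(-1)^{|q||t|}(x*z)*y.$$
So $(L,*)$ is a $(\Z/2\Z)$-graded Lie type algebra, and $\f$ is still an automorphism. Repeat the proof of Theorem \ref{t1} with $G=\Z/2\Z$, with zero defects, and with $k=2^{n-1}-1$ from Lemma \ref{krek}. For $d=16k$, we obtain a subspace $Z$ of $(m,n)$-bounded codimension $r$ on which $\delta_d$ vanishes for the product $*$.

It remains to achieve $Q$-homogeneity. Put $D=2^d$ and $b=(r+1)^D$. For $P\subseteq Q$ let $U(P)$ be the image of $\sum_{q\notin P}L_q$ in $L/Z$. Start with $P=\varnothing$, and as long as $U(P)$ can be decreased by adding at most $b$ elements to $P$, do so. At the end $|P|\le rb$. The homogeneous subspace
$$W=\bigoplus_{q\in Q}\{x\in L_q\mid x+Z\in U(P)\}$$
has codimension at most $r^2b$.

Let $x_i\in W\cap L_{q_i}$ for $1\le i\le D$. By the choice of $P$, we can add to $x_i$ at most $r$ homogeneous elements, avoiding any $b$ prescribed degrees, so that the sum $z_i$ lies in $Z$. Let $E_i$ consist of $0$ and the differences $q-q_i$, where $q$ runs over the degrees of the added elements. We make these choices successively, avoiding at step $i$ the degrees in $q_i-(E_1+\dots+E_{i-1})$.

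Then $\delta_d(x_1,\dots,x_D)$ is the only term of degree $\sum q_i$ in the expansion of $\delta_d(z_1,\dots,z_D)=0$, and so it is zero. On homogeneous elements the two products differ by nonzero scalars. Hence $\delta_d$ vanishes on $W$ for the original product as well. Lemma \ref{ideal}, applied to the $Q$-graded Lie type algebra $L$, completes the proof.
\end{proof}

\end{document}
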